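\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EM}{\textsc{Em}}
\newcommand{\CPM}{\textsc{Cpm}}
\newcommand{\BCPM}{\textsc{Bcpm}}
\newcommand{\pshort}{\textsc{Pshort}}
\newcommand{\local}{\textsc{Local}}
\newcommand{\symdif}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}

\title{On the Exact Matching Problem under the Path-Shortening Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Exact Matching problem asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. No deterministic polynomial-time algorithm is known for general graphs. El Maalouly, Haslebacher and Wulf introduced the path-shortening property $\pshort(t)$, which many dense graphs have. They showed that on such graphs a local search of radius $O(t^{12})$ solves the problem in time $n^{O(t^{12})}$. We prove that radius $O(t^3)$ suffices and that radius $\Omega(t^2)$ is necessary. We then get past this quadratic barrier with a different deterministic algorithm, which runs in time $2^{O(t^7)}n^{O(1)}+n^{4t+O(1)}$. The second term is needed for at most $2t$ values of $k$, so for all other values the algorithm is fixed-parameter tractable in $t$. Finally, we show that graphs of independence number $\alpha$ have the property $\pshort(O(\alpha^2))$, where the previous bound was exponential in $\alpha$.
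\end{abstract}

\section{Introduction}

It is widely believed that random bits add no power to polynomial-time computation. One way to test this belief is to look for deterministic algorithms for the few natural problems that so far have only randomized ones. The \emph{Exact Matching problem} (\EM) is a prominent example. Its input is a graph with red and blue edges and an integer $k$, and the question is whether some perfect matching has exactly $k$ red edges.

\paragraph*{History of Exact Matching}
The problem goes back to Papadimitriou and Yannakakis~\cite{PY}. Mulmuley, Vazirani and Vazirani~\cite{MVV} solved it in randomized polynomial time. For a long time, deterministic algorithms were known only for a few graph classes, such as complete and complete bipartite graphs~\cite{Karzanov} and $K_{3,3}$-minor-free graphs~\cite{Yuster}.

\paragraph*{Recent progress}
El Maalouly and Steiner~\cite{ES} solved \EM\ in time $n^{2^{O(\alpha)}}$ on graphs of independence number $\alpha$. El Maalouly, Steiner and Wulf~\cite{ESW} reduced this case in time $f(\alpha)n^{O(1)}$ to a problem that constrains only the parity and the maximum number of red edges. Murakami and Yamaguchi~\cite{MY} solved that problem for graphs with a small odd cycle transversal. Targets close to the minimum possible number of red edges were treated in~\cite{EHTW}.

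The work closest to ours is by El Maalouly, Haslebacher and Wulf~\cite{EHW}. They isolated a condition called the path-shortening property $\pshort(t)$. It holds for complete multipartite graphs, for graphs of bounded independence number or neighborhood diversity, and for graphs whose complement contains no large complete bipartite graph. Their main theorem says that under $\pshort(t)$, a local search of radius $O(t^{12})$ solves \EM\ in time $n^{O(t^{12})}$.

Two recent preprints take algebraic routes. Du~\cite{Du} announces a polynomial-time algorithm for bipartite graphs. Goel~\cite{Goel} derives a $2^{n^{o(1)}}$-time algorithm for general graphs from newly announced lower bounds for the permanent. Neither gives a polynomial bound for non-bipartite graphs with $\pshort(t)$, and we use neither.

\paragraph*{Our contribution}
We improve both the radius and the running time in the main theorem of~\cite{EHW}, under the same hypothesis.
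\begin{itemize}
\item Under $\pshort(t)$, the local search of~\cite{EHW} is correct with radius $330t^3$ (Theorem~\ref{thm:local}). It can fail with any radius below $2t^2-4t+1$ (Proposition~\ref{prop:lower}).
\item Under $\pshort(t)$, \EM\ can be solved deterministically in time $2^{O(t^7)}n^{O(1)}+n^{4t+O(1)}$ (Theorem~\ref{thm:fast}). The exponent of $n$ thus drops from $O(t^{12})$ to $O(t)$. For all but at most $2t$ values of $k$, it drops to an absolute constant.
\item Graphs of independence number $\alpha$ have the property $\pshort(2\alpha^2+\alpha+1)$ (Proposition~\ref{prop:alpha}). The bound in~\cite{EHW} is a Ramsey number, which its authors report being unable to avoid.
\end{itemize}
Two gaps remain. We do not determine the optimal radius, which lies between $\Omega(t^2)$ and $O(t^3)$. We also do not obtain fixed-parameter tractability for the $2t$ exceptional values of $k$.

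Like~\cite{ES,EHW}, we bring two matchings closer together by combining local changes whose effects on the number of red edges cancel. The saving comes from applying $\pshort(t)$ directly and keeping track of the sizes of these changes. If no cancellation is possible, the symmetric difference splits into $O(t)$ pieces, on each of which the running red count varies by only $O(t)$. Our second algorithm combines this with the two-sided scheme of~\cite{ESW} and the edge-fixing idea of~\cite{EHTW}.

\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} treats local search, and Section~\ref{sec:fast} presents the faster algorithm. The proofs deferred from these two sections are in Appendices~\ref{app:local} and~\ref{app:fast}.

\section{Preliminaries and Problem Definition}\label{sec:prelim}

Graphs are simple and undirected and have $n$ vertices. Paths and cycles are simple and are identified with their edge sets. We write PM for perfect matching. For an edge set $F$, let $R(F)$ and $B(F)$ be its sets of red and blue edges, and let $r(F)$ and $b(F)$ be their sizes.
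\begin{quote}
\textbf{Problem} \EM\\
\textbf{Input:} A graph $G$ with red and blue edges, and an integer $k$.\\
\textbf{Question:} Does some PM $M$ of $G$ satisfy $r(M)=k$?
\end{quote}
We assume that $G$ has a PM. The smallest and largest values of $r(M)$ are denoted by $k_{\min}$ and $k_{\max}$. Both can be computed by weighted matching. All our algorithms are deterministic and receive $t$ as part of the input. \emph{Polynomial time} means $n^{O(1)}$ with an exponent independent of $t$.

For a PM $N$, define the weight $w_N(e)$ to be $-1$ if $e$ is red and in $N$, to be $+1$ if $e$ is red and not in $N$, and to be $0$ if $e$ is blue. If $Z$ is a vertex-disjoint union of $N$-alternating cycles, then $N\symdif Z$ is a PM and $r(N\symdif Z)=r(N)+w_N(Z)$.

\begin{definition}[\cite{EHW}]\label{def:pshort}
Let $t\ge2$. A graph has the property $\pshort(t)$ if the following holds for every PM $N$ and every $N$-alternating path $P$. Mark any $t$ edges $a_1b_1,\dots,a_tb_t$ of $P\cap N$, named so that $P$ visits $a_1,b_1,\dots,a_t,b_t$ in this order. Then the graph contains
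\begin{itemize}
\item an edge $a_ib_j$ with $i<j$, or
\item two edges $a_{i_1}a_{i_3}$ and $b_{i_2}b_{i_4}$ with $i_1<i_2<i_3<i_4$.
\end{itemize}
\end{definition}

We call these edges \emph{chords}. They are not in $N$. In the first case, the chord closes the subpath $P[a_i,b_j]$ to a cycle. In the second case, the two chords join $P[a_{i_1},b_{i_2}]$ and $P[a_{i_3},b_{i_4}]$ to a cycle. We use the property in the following form.

\begin{observation}\label{obs:close}
In the situation of Definition~\ref{def:pshort}, one can find in polynomial time an $N$-alternating cycle that consists of one or two disjoint subpaths of $P$ and equally many chords. Each subpath starts with a marked edge and ends with a later marked edge.
\end{observation}

\section{Local Search}\label{sec:local}

We recall the algorithm of~\cite{EHW}. The distance of two PMs is
\[
\dist(M,N)=\min\{r(M\symdif N),\ b(M\symdif N)\}.
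\]
The algorithm $\local(s)$ starts from a PM $M$ with $r(M)=k_{\min}$. While $r(M)\ne k$, it replaces $M$ by an arbitrary PM $N$ with $\dist(M,N)\le s$ and $r(M)<r(N)\le k$. If there is none, it reports failure. We call $s$ the \emph{radius}.

To find $N$, one enumerates the possibilities for $R(N)$ and for $B(N)$, and tries to complete each with edges of the other color. Hence $\local(s)$ runs in time $n^{O(s+1)}$. It never errs on a no-instance.

\subsection{A Sufficient Radius for Local Search}

\begin{theorem}\label{thm:local}
If $G$ has the property $\pshort(t)$, then $\local(330t^3)$ solves \EM\ on $G$ for every coloring and every $k$, whichever improving steps it chooses. The running time is $n^{O(t^3)}$.
\end{theorem}

The theorem follows from a sharper form of the locality lemma of~\cite{EHW}, which we prove in Appendix~\ref{app:local}.

\begin{lemma}[Locality lemma]\label{lem:locality}
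Let $M,N$ be PMs of a colored graph with the property $\pshort(t)$.
\begin{enumerate}
\item If $r(N)-r(M)>t+1$, then some PM $N'$ satisfies $r(M)<r(N')<r(N)$.
\item If $|r(N)-r(M)|\le4t$ and $\dist(M,N)>330t^3$, then one can find in polynomial time a PM $N'$ with $r(N')=r(N)$ and $|M\symdif N'|<|M\symdif N|$.
\end{enumerate}
\end{lemma}

The threshold in item~1 was $8t^2$ in~\cite{EHW}. It cannot be lowered below $t$, as an alternately colored cycle of length $2t$ shows.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Consider a yes-instance and a current matching $M$ with $r(M)<k$. Let $k'$ be the smallest number above $r(M)$ that is the red count of a PM. Then $k'\le k$, and item~1 gives $k'-r(M)\le t+1\le 4t$. Among the PMs with $k'$ red edges, let $N$ minimize $|M\symdif N|$. By item~2, $\dist(M,N)\le330t^3$. So an improving step always exists.
\end{proof}

Theorem~\ref{thm:local} applies to all the classes for which $\pshort$ was verified in~\cite{EHW}. For one of them we also improve the value of $t$.

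\begin{proposition}\label{prop:alpha}
A graph of independence number $\alpha$ has the property $\pshort(2\alpha^2+\alpha+1)$. Hence local search of radius $O(\alpha^6)$ solves \EM\ on it.
\end{proposition}
\begin{proof}
Let $t=\alpha(2\alpha+1)+1$, and let $a_1b_1,\dots,a_tb_t$ be the marked edges. Split the indices $1,\dots,t-1$ into $\alpha$ blocks of $2\alpha+1$ consecutive indices. In each block, take every second index, starting with the first. The corresponding $\alpha+1$ vertices $a_i$ span an edge $a_pa_{p'}$ with $p+1<p'$. Select the index $p+1$ from this block. Finally, select the index $t$ as well.

We have selected $\alpha+1$ indices, so two of them, say $q<q'$, give an edge $b_qb_{q'}$. The index $q$ lies in some block, and $q'$ lies after that block. The edge $a_pa_{p'}$ of that block satisfies $p<q<p'<q'$, as required.
\end{proof}

\subsection{Limitation of Local Search}

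The exponent $3$ in Theorem~\ref{thm:local} cannot be replaced by anything below $2$.

\begin{proposition}\label{prop:lower}
Let $t\ge3$ and $s<2t^2-4t+1$. There is a yes-instance with the property $\pshort(t)$ on which some run of $\local(s)$ fails.
\end{proposition}
\begin{proof}
Take the disjoint union of $t-2$ \emph{long} cycles of length $2t$ and $t-1$ \emph{short} cycles of length $2t-2$. Color each cycle alternately. An alternating path with $t$ matching edges covers a whole long cycle, so $a_1b_t$ is an edge. Thus $\pshort(t)$ holds.

A PM that is red on $x$ long and $y$ short cycles has $xt+y(t-1)$ red edges. The search starts at $x=y=0$.

Suppose first that $s<t$, and let $k=t$. Every solution has $x=1$, but no step can change a long cycle.

Now suppose that $s\ge t$, and let $k=(t-1)^2$. Reducing modulo $t-1$ shows that the only solution has $x=0$ and $y=t-1$. The search may switch the long cycles one at a time. It then arrives at $x=t-2$ and $y=0$, with $k-1$ red edges. This PM and the solution differ in every edge of the graph. Their distance is $t(t-2)+(t-1)^2>s$, so the search is stuck.
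\end{proof}

\section{A Faster Algorithm}\label{sec:fast}

Searching a neighborhood of radius $\Omega(t^2)$ by enumeration puts $t^2$ into the exponent of $n$. The next theorem avoids this. Call $k$ \emph{exceptional} if $k-k_{\min}$ or $k_{\max}-k$ lies in $\{1,3,\dots,2t-1\}$. There are at most $2t$ exceptional values.

\begin{theorem}\label{thm:fast}
On graphs with the property $\pshort(t)$, \EM\ can be solved deterministically in time
\[
2^{O(t^7)}n^{O(1)}+n^{4t+O(1)}.
\]
If $k$ is not exceptional or the graph is bipartite, the time is $2^{O(t^7)}n^{O(1)}$.
\end{theorem}

We use the following relaxation of \EM\ from~\cite{ESW}.
\begin{quote}
\textbf{Problem} \BCPM\\
\textbf{Input:} A graph $G$ with red and blue edges, and an integer $k$.\\
\textbf{Task:} Find a PM $M$ with $r(M)\le k$ and $r(M)\equiv k\pmod 2$, or report that none exists.
\end{quote}
Dropping the condition $r(M)\le k$ gives the problem \CPM. It is shown in~\cite{ESW} that \CPM\ can be solved in polynomial time on all graphs, using work of Lov\'asz~\cite{Lovasz}. The same paper solves \BCPM\ in polynomial time on bipartite graphs.

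\subsection{Two Ingredients}

The following two lemmas are proved in Appendix~\ref{app:fast}.

\begin{lemma}\label{lem:sandwich}
Let $G$ have the property $\pshort(t)$. Suppose we are given PMs $M^-$ and $M^+$ such that $r(M^-)\le k\le r(M^+)$ and these three numbers have the same parity. Then \EM\ can be solved in time $2^{O(t^7)}n^{O(1)}$.
\end{lemma}

\begin{lemma}\label{lem:bcpm}
On graphs with the property $\pshort(t)$, \BCPM\ can be solved in time $n^{4t+O(1)}$. It can be solved in polynomial time unless $k-k_{\min}\in\{1,3,\dots,2t-1\}$.
\end{lemma}

The idea behind Lemma~\ref{lem:sandwich} is as follows. The locality lemma bounds the number of edges of one color in a symmetric difference. If the difference is still large, it contains a long monochromatic path. Such a path lets us move $M^-$ or $M^+$ two units towards $k$, and this move can be found in polynomial time. When no such move is left, a solution can differ from $M^-$ in only $t^{O(1)}$ edges of either color, and color coding finds it.

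\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Solve \BCPM\ for $k$ to obtain $M^-$. Solve it again with the colors exchanged and target $n/2-k$ to obtain $M^+$. If either call fails, we have a no-instance. Otherwise apply Lemma~\ref{lem:sandwich}. The time for the two calls is bounded by Lemma~\ref{lem:bcpm}, and for bipartite graphs by~\cite{ESW}.
\end{proof}

\subsection{Limitation of the Algorithm}

The term $n^{4t+O(1)}$ comes only from \BCPM. For exceptional $k$, we must know exactly where the other parity first appears above $k_{\min}$ or below $k_{\max}$. Replacing a long blue path by chords may add two red edges, and near the ends of the range there is no room to compensate for this. We therefore fall back on enumeration there.

\section{Conclusion}

Under $\pshort(t)$, we reduced the radius of local search from $O(t^{12})$ to $O(t^3)$, which is within a factor $O(t)$ of the optimum. We also reduced the exponent of $n$ to $4t+O(1)$ in general, and to a constant for all but $2t$ targets.

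Is radius $O(t^2)$ enough? Our proof of the locality lemma applies $\pshort(t)$ only to paths in one symmetric difference, so there is room to use the hypothesis more fully. Can the term $n^{4t+O(1)}$ be removed? Finally, every graph has the property $\pshort(n)$. A running time polynomial in both $n$ and $t$ would therefore place \EM\ in $\mathsf{P}$, and our methods do not reach this.

\appendix

\section{Proofs for Section~\ref{sec:local}}\label{app:local}

Throughout this appendix, $G$ has the property $\pshort(t)$, and $M,N$ are PMs of $G$. Weights refer to $w=w_N$. In particular, $w(M\symdif N)=r(M)-r(N)$.

\subsection{Some Preparation}

We need an asymmetric zero-sum lemma, which goes back to Lambert~\cite{Lambert}.

\begin{lemma}\label{lem:zerosum}
Let $p,q\ge1$. Let $x_1,\dots,x_p\in\{1,\dots,q\}$ and $y_1,\dots,y_q\in\{1,\dots,p\}$. Then the two sequences have nonempty subsequences with equal sums.
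\end{lemma}
\begin{proof}
Let $X_i$ and $Y_j$ be the prefix sums, with $X_0=Y_0=0$. By symmetry, assume $X_p\le Y_q$. For $0\le i\le p$, let $j(i)$ be the least index with $Y_{j(i)}\ge X_i$. The $p+1$ differences $Y_{j(i)}-X_i$ lie in $\{0,\dots,p-1\}$, so two of them agree, say for $i<i'$. Then $Y_{j(i')}-Y_{j(i)}=X_{i'}-X_i>0$.
\end{proof}

Adapting a term from~\cite{EHW}, we call an $N$-alternating cycle a \emph{modifier} if all its vertices lie on $M\symdif N$ and it contains an edge of $M$. Every cycle of $M\symdif N$ is a modifier. \emph{Disjoint} always means vertex-disjoint.

\begin{observation}\label{obs:progress}
If $Z$ is a nonempty disjoint union of modifiers, then $N'=N\symdif Z$ satisfies $|M\symdif N'|<|M\symdif N|$.
\end{observation}
\begin{proof}
The PM $N'$ keeps all edges of $M\cap N$ and gains an edge of $M\setminus N$.
\end{proof}

\subsection{Finding Modifiers}

Orient every cycle of $M\symdif N$. A \emph{link} is an edge of $N$ on such a cycle, together with the edge of $M$ that follows it. The color and the vertices of a link are those of its $N$-edge. Its weight is the sum of the weights of its two edges. Thus a red link has weight $-1$ or $0$, and a blue link has weight $0$ or $1$.

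An \emph{interval} is a sequence of distinct consecutive links of one cycle. The \emph{level} of a link in an interval is the total weight of the links before it. We say that an interval \emph{contains} a modifier if it contains all vertices of the modifier. Modifiers contained in disjoint intervals are disjoint.

\begin{lemma}\label{lem:modifiers}
Let $I$ be an interval. In each of the following cases, $I$ contains a modifier whose weight lies in the stated range, and one can find it in polynomial time.
\begin{enumerate}
\item $I$ has $t$ red links of equal level: range $[-2,0]$.
\item $I$ has $t$ blue links of equal level: range $[0,2]$.
\item $w(I)\le-t$: range $[-t-1,-1]$.
\item $w(I)\ge t$: range $[1,t+1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing the last $M$-edge of $I$ leaves an $N$-alternating path. We mark the $N$-edges of $t$ links of one color and apply Observation~\ref{obs:close}. The resulting cycle is a modifier, because each of its subpaths contains an edge of $M$.

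Pair each subpath with one chord. Suppose the subpath runs from a marked edge of level $h$ to one of level $h'$. Its weight is $h'-h-1$ if the marked edges are red, and $h'-h$ if they are blue. A chord has weight $0$ or $1$. So the pair contributes
\[
h'-h+\varepsilon,\qquad\text{where }\varepsilon\in\{-1,0\}\text{ for red marks and }\varepsilon\in\{0,1\}\text{ for blue marks.}
\]
There are at most two pairs, which proves cases~1 and~2.

In case~3, for $j=0,\dots,t-1$ mark the first link after which the running weight equals $-j-1$. This link has weight $-1$, so it is red and has level $-j$. The marked levels strictly decrease along $I$. Hence the one or two terms $h'-h$ sum to a number in $[-(t-1),-1]$. The terms $\varepsilon$ sum to a number in $[-2,0]$.

In case~4, mark the first link after which the running weight equals $j+1$. It is blue and has level $j$. The same computation applies with all signs reversed.
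\end{proof}

The next lemma distributes the total weight of $M\symdif N$ among disjoint modifiers of small weight.

\begin{lemma}\label{lem:parts}
For each cycle $C$ of $M\symdif N$, let $q_C=\max\{1,\lfloor|w(C)|/t\rfloor\}$, and let $q=\sum_Cq_C$. One can find in polynomial time disjoint modifiers $Z_1,\dots,Z_q$ and integers $\mu_1,\dots,\mu_q$ with $\sum_i\mu_i=r(M)-r(N)$, such that for every $i$ the numbers $\mu_i$ and $w(Z_i)$ have the same sign and
\[
|\mu_i|\le2t-1,\qquad |w(Z_i)|\le\min\{t+1,\ 2|\mu_i|\}.
\]
\end{lemma}
\begin{proof}
If $|w(C)|<t$, take $C$ itself as a modifier, with $\mu=w(C)$.

If $w(C)\ge t$, traverse $C$ from any link. Cut it when the running weight first equals $t,2t,\dots,(q_C-1)t$. This gives $q_C$ intervals with weights in $[t,2t-1]$. From each interval take the modifier of Lemma~\ref{lem:modifiers}(4), and let $\mu$ be the weight of the interval.

The case $w(C)\le-t$ is symmetric.
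\end{proof}

\subsection{Proof of the Locality Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:locality}]
For item~1, apply Lemma~\ref{lem:parts}. Some $\mu_i$ is negative, so $-t-1\le w(Z_i)\le-1$. Take $N'=N\symdif Z_i$.

For item~2, we construct three families of modifiers in polynomial time. Within each family the modifiers are disjoint. Suppose one family has a nonempty subfamily of total weight $0$. Then the usual subset-sum dynamic program finds such a subfamily, and Observation~\ref{obs:progress} gives $N'$. So we assume that no family has such a subfamily, and we show that $\dist(M,N)\le330t^3$.

\medskip
\textbf{Step 1: We have $q\le26t$.}
The first family is $Z_1,\dots,Z_q$ from Lemma~\ref{lem:parts}. None of its members has weight $0$. Say $u$ have positive weight and $d$ have negative weight. The argument is symmetric in the signs, so assume $u\ge d$. Since $|\sum_i\mu_i|\le4t$, the positive $\mu_i$ sum to at most $2td+4t$.

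If $d=0$, this gives $u\le4t$. If $d\ge1$, the sum is at most $6td$. A modifier with $w(Z_i)>d$ has $\mu_i>d/2$, so there are at most $12t$ of these. At most $t$ modifiers have weight in $[1,d]$. Otherwise Lemma~\ref{lem:zerosum} would apply to $t+1$ of them and to the $d$ negative modifiers, whose weights are at least $-t-1$. In both cases $u\le13t$, and so $q\le26t$.

\medskip
\textbf{Step 2: The links split into at most $80t$ intervals with all levels in $(-t,t)$.}
Traverse each cycle $C$ once. Close the current interval, and begin a new one, as soon as its weight reaches $t$ or $-t$. This gives $u_C$ intervals of weight $t$, $d_C$ intervals of weight $-t$, and at most one remainder of weight in $(-t,t)$. We call all these intervals \emph{pieces}. Within a piece, all levels lie in $(-t,t)$.

We have $t\,|u_C-d_C|<|w(C)|+t$, and hence
\[
|u_C-d_C|\le\lfloor|w(C)|/t\rfloor+1\le2q_C .
\]
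Put $U=\sum_Cu_C$ and $D=\sum_Cd_C$, so that $|U-D|\le2q$.

The second family consists of one modifier from each piece of weight $\pm t$, as given by Lemma~\ref{lem:modifiers}(3,4). These modifiers have absolute weight at most $t+1$, so Lemma~\ref{lem:zerosum} gives $\min\{U,D\}\le t$. There are at most $q$ remainders. The number of pieces is therefore at most
\[
2\min\{U,D\}+|U-D|+q\le2t+3q\le80t .
\]

\medskip
\textbf{Step 3: One color has fewer than $164t^3$ links.}
A \emph{red window} is a subinterval of a piece that has $2t^2$ red links. \emph{Blue windows} are defined in the same way. A piece has at most $2t-1$ different levels, so a window has $t$ links of its color on one level. By Lemma~\ref{lem:modifiers}(1,2), a red window contains a modifier of weight in $[-2,0]$, and a blue window contains one of weight in $[0,2]$.

Suppose that both colors have at least $164t^3$ links. Cut the pieces greedily into red windows. This leaves fewer than $2t^2$ red links unused in each piece, so it gives at least $82t-80t\ge4$ disjoint red windows. Likewise there are four disjoint blue windows.

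List all links, piece after piece. In this order, let $I_1,\dots,I_4$ be four disjoint red windows and $J_1,\dots,J_4$ four disjoint blue windows. If $I_2$ ends no later than $J_2$, then $I_1,I_2,J_3,J_4$ are disjoint. Otherwise $J_1,J_2,I_3,I_4$ are disjoint.

The third family consists of one modifier from each of these four disjoint windows. Either one of them has weight $0$, or Lemma~\ref{lem:zerosum} applies with $p=q=2$. Both contradict our assumption.

\medskip
So $r(N\setminus M)<164t^3$ or $b(N\setminus M)<164t^3$. In each color, the edge counts of $M\setminus N$ and $N\setminus M$ differ by at most $4t$. Hence $\dist(M,N)<328t^3+4t\le330t^3$.
\end{proof}

\section{Proofs for Section~\ref{sec:fast}}\label{app:fast}

Again $G$ has the property $\pshort(t)$, and $M,N$ are PMs of $G$.

\subsection{Some Preparation}

\begin{lemma}\label{lem:even}
If $r(N)-r(M)\ge2t$, one can find in polynomial time a PM $N'$ with $r(N')\equiv r(N)\pmod 2$ and $r(N)-2t-2\le r(N')<r(N)$.
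\end{lemma}
\begin{proof}
In Lemma~\ref{lem:parts}, at least two of the $\mu_i$ are negative. So there are two disjoint modifiers with weights in $[-t-1,-1]$. If one of them has even weight, apply it to $N$. Otherwise apply both.
\end{proof}

The following use of color coding is from~\cite{E,ESW}. We include the short proof.

\begin{lemma}\label{lem:colorcoding}
Given $M$, $k$ and $L$, one can find a PM with $k$ red edges in time $2^{O(L)}n^{O(1)}$, provided that some PM $N$ satisfies $r(N)=k$ and $|M\symdif N|\le L$.
\end{lemma}
\begin{proof}
By~\cite{AYZ}, we can list in time $2^{O(L)}n^{O(1)}$ labelings $M\to\{1,\dots,L\}$ such that every set of at most $L$ edges of $M$ gets distinct labels in one of them. We treat each labeling in turn.

For every label set $S$, every pair of end vertices and every weight with respect to $w_M$, we look for an $M$-alternating path with these ends and this weight. The path must start and end with $M$-edges, and its $M$-edges must carry exactly the labels in $S$, each once. This is a dynamic program over $S$, since an $M$-edge with a new label is disjoint from the path built so far.

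Closing these paths gives all alternating cycles with distinct labels, up to label set and weight. Cycles with disjoint label sets are disjoint. A second dynamic program over label sets therefore finds a disjoint union of weight $k-r(M)$, at the latest for the labeling that is injective on $M\setminus N$.
\end{proof}

\subsection{Long Monochromatic Paths}

\begin{lemma}\label{lem:findpath}
Let $|r(M)-r(N)|\le4t$, let $X$ be any edge set, and suppose that
\[
|M\symdif N|>4t^2(330t^3+|X|).
\]
Then one can find in polynomial time
\begin{itemize}
\item a PM $N'$ with $r(N')=r(N)$ and $|M\symdif N'|<|M\symdif N|$, or
\item a monochromatic path with $4t^2$ edges in $(M\symdif N)\setminus X$.
\end{itemize}
\end{lemma}
\begin{proof}
If $M\symdif N$ has a monochromatic cycle, switch $N$ along it to get $N'$. If $\dist(M,N)>330t^3$, use Lemma~\ref{lem:locality}(2).

Otherwise some color occurs on at most $330t^3$ edges of $M\symdif N$, and it occurs on every cycle. Delete the edges of this color and the edges of $X$. We have deleted at most $y=330t^3+|X|$ edges, and at most $y$ monochromatic paths remain. If each had fewer than $4t^2$ edges, then $|M\symdif N|\le y+y(4t^2-1)=4t^2y$, a contradiction.
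\end{proof}

The next lemma takes the place of a Ramsey argument in~\cite{ESW}.

\begin{lemma}\label{lem:usepath}
Let $P\subseteq M\symdif N$ be a blue path with $4t^2$ edges. Then one can find in polynomial time
\begin{enumerate}
\item a monochromatic $N$-alternating cycle that uses only vertices of $P$ and contains an edge of $P\cap M$, or
\item a PM $M'$ with $R(M)\subseteq R(M')$ and $r(M')=r(M)+2$.
\end{enumerate}
For a red path the same holds, with $B(M)\subseteq B(M')$ and $r(M')=r(M)-2$ in outcome~2.
\end{lemma}
\begin{proof}
By symmetry, let $P$ be blue. It has two disjoint subpaths, each of which starts and ends with an $M$-edge and has $t^2$ edges of $M$. Let $Q$ be one of them. We show that outcome~1 occurs, or that the vertices of $Q$ can be matched among themselves using exactly one or two red edges.

Mark the $M$-edges of $Q$ with numbers $1,t+1,\dots,(t-1)t+1$. Between two consecutive marked edges lie exactly $t$ edges of $N$. Observation~\ref{obs:close}, applied to $M$, gives an $M$-alternating cycle $Y$ on the vertices of $Q$. Only its chords can be red. If one of them is red, then $M\symdif Y$ matches the vertices of $Q$ as desired.

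Otherwise $Y$ is blue. It runs through the whole stretch between some two consecutive marked edges. Mark the $t$ edges of $N$ in this stretch. They all belong to $M\symdif Y$. Observation~\ref{obs:close}, applied to $N$, gives an $N$-alternating cycle $Z$ on the endpoints of these edges, and $Z$ contains an edge of $P\cap M$. If $Z$ is blue, we have outcome~1. If not, note that $N$ and $M\symdif Y$ agree on the vertices of $Z$. So $Z$ is also $(M\symdif Y)$-alternating, and $M\symdif Y\symdif Z$ matches the vertices of $Q$ using one or two red edges.

Suppose that outcome~1 occurs for neither subpath. If one of the two new matchings uses two red edges, substitute it into $M$. Otherwise substitute both. This gives outcome~2.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sandwich}}

Let $L_1=4t^2\cdot330t^3$ and $L_2=4t^2(330t^3+L_1)=O(t^7)$. The algorithm repeatedly performs the first of the following rules that applies.
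\begin{enumerate}
\item If $r(M^-)=k$ or $r(M^+)=k$, return that PM.
\item If some PM $M'$ has $R(M^-)\subseteq R(M')$ and $r(M')=r(M^-)+2$, replace $M^-$ by $M'$.
\item If some PM $M'$ has $B(M^+)\subseteq B(M')$ and $r(M')=r(M^+)-2$, replace $M^+$ by $M'$.
\item If $r(M^+)-r(M^-)>4t$, apply Lemma~\ref{lem:even} to $(M,N)=(M^-,M^+)$. The resulting PM $N'$ replaces $M^+$ if $r(N')\ge k$, and it replaces $M^-$ otherwise.
\item If $|M^-\symdif M^+|>L_1$, decrease $|M^-\symdif M^+|$ without changing $r(M^-)$ or $r(M^+)$, as explained below.
\item Apply Lemma~\ref{lem:colorcoding} with $M=M^-$ and $L=L_2$. Return the solution if one is found, and answer ``no'' otherwise.
\end{enumerate}

\textbf{Rules 1--5 take polynomial time.}
For rule~2, try all pairs of additional red edges and complete with blue edges. Rule~3 is symmetric.

For rule~5, apply Lemma~\ref{lem:findpath} to $(M^-,M^+)$ with $X=\emptyset$. This is allowed because rule~4 does not apply. Either we are done, or we get a monochromatic path. Apply Lemma~\ref{lem:usepath} to this path, with $(M,N)=(M^-,M^+)$ if it is blue and $(M,N)=(M^+,M^-)$ if it is red. Outcome~2 is impossible because rules~2 and~3 do not apply. Outcome~1 is a modifier of weight $0$, and applying it shrinks the symmetric difference by Observation~\ref{obs:progress}.

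\medskip
\textbf{There are $O(n^2)$ iterations.}
Rules~2--5 preserve the parities and the inequalities $r(M^-)\le k\le r(M^+)$. Rules~2--4 decrease $r(M^+)-r(M^-)$. For rule~4 this holds because
\[
r(M^+)>r(N')\ge r(M^+)-2t-2>r(M^-).
\]
Rule~5 leaves this difference unchanged, and it can occur at most $n$ times in a row.

\medskip
\textbf{Rule 6 is correct.}
Suppose the algorithm reaches rule~6 on a yes-instance. Among the solutions, let $N$ minimize $|M^-\symdif N|$. It suffices to show that $|M^-\symdif N|\le L_2$.

Assume otherwise, and put $X=M^-\symdif M^+$. Since rules~4 and~5 do not apply, we have $|r(N)-r(M^-)|\le4t$ and $|X|\le L_1$. By Lemma~\ref{lem:findpath} and the choice of $N$, there is a monochromatic path $P\subseteq M^-\symdif N$ with $4t^2$ edges that avoids $X$. Because it avoids $X$, we also have $P\subseteq M^+\symdif N$ and $P\cap M^+=P\cap M^-$.

Apply Lemma~\ref{lem:usepath} to $P$ and $N$, with $M=M^-$ if $P$ is blue and $M=M^+$ if $P$ is red. Again outcome~2 is impossible. So there is a monochromatic $N$-alternating cycle $Z$ on the vertices of $P$ that contains an edge of $M^-$. By Observation~\ref{obs:progress}, the solution $N\symdif Z$ has a smaller symmetric difference with $M^-$ than $N$ has. This is a contradiction.

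The total running time is $2^{O(L_2)}n^{O(1)}=2^{O(t^7)}n^{O(1)}$. \qed

\subsection{Proof of Lemma~\ref{lem:bcpm}}

We first show that fixing at most two edges of a non-optimal PM raises the optimum. The idea of reaching near-optimal values by fixing few edges is from~\cite{EHTW}. For a matching $X$ that extends to a PM, let $\rho(X)$ be the minimum of $r(M)$ over all PMs $M\supseteq X$.

\begin{lemma}\label{lem:force}
If $X\subseteq N$ and $\rho(X)<r(N)$, then there is a set $X'\subseteq N$ with $|X'|\le2$ and $\rho(X\cup X')>\rho(X)$.
\end{lemma}
\begin{proof}
Let $G'$ be $G$ without the vertices covered by $X$. By Edmonds~\cite{Edmonds}, the perfect matching polytope of $G'$ is described by the degree equations, the inequalities $x_e\ge0$, and the inequalities $x(\delta(S))\ge1$ for vertex sets $S$ of odd size. Here $\delta(S)$ is the set of edges leaving $S$.

The PMs of $G'$ with the fewest red edges are the vertices of a face, and $N\setminus X$ is not on this face. So one of the inequalities is tight for all of these PMs but not for $N\setminus X$. If it is $x_e\ge0$, let $X'=\{e\}$. If it is $x(\delta(S))\ge1$, let $X'$ consist of two edges of $N\setminus X$ in $\delta(S)$. In both cases no optimal PM of $G'$ contains $X'$.
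\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bcpm}]
Compute a PM $M$ with $r(M)=k_{\min}$. If $k<k_{\min}$, there is no solution. If $k-k_{\min}$ is even and nonnegative, then $M$ is a solution.

Suppose next that $k\ge k_{\min}+2t$. Use the algorithm for \CPM\ from~\cite{ESW} to find a PM $N$ with $r(N)\equiv k\pmod 2$, or to learn that none exists. While $r(N)>k$, replace $N$ by the PM from Lemma~\ref{lem:even}. This takes polynomial time.

In the remaining case, $k-k_{\min}\in\{1,3,\dots,2t-1\}$. For every matching $X$ with at most $2t$ edges that extends to a PM, compute a PM containing $X$ with $\rho(X)$ red edges. Return one that solves the instance, if there is any. This takes time $n^{4t+O(1)}$.

To prove correctness, assume that a solution exists. Let $N$ have the fewest red edges among the PMs whose red count has the parity of $k$. Then $r(N)\le k\le k_{\min}+2t-1$. Starting from $X=\emptyset$, enlarge $X$ by Lemma~\ref{lem:force} until $\rho(X)=r(N)$.

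Before each round we have $\rho(X)<r(N)$. By the choice of $N$, the value $\rho(X)$ then has the parity of $k_{\min}$, so it is one of the $t$ numbers $k_{\min},k_{\min}+2,\dots,k_{\min}+2t-2$. Since $\rho(X)$ increases in every round, there are at most $t$ rounds. The final set $X$ therefore has at most $2t$ edges, and the algorithm finds a solution when it tries this set.
\end{proof}

\end{document}
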